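\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{framework}[theorem]{Framework}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}
\newcommand{\At}{\operatorname{\mathbb{A}t}}
\newcommand{\DR}{\operatorname{DR}}
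\newcommand{\T}{\operatorname{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\db}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\cc}[1]{[\mkern-3mu[#1]\mkern-3mu]}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[The non-commutative \v Severa--Roytenberg correspondence]
{The \v Severa--Roytenberg correspondence\\ for non-commutative Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that derived brackets give an equivalence between bi-symplectic $\NN Q$-algebras of weight 2 and double Courant algebroids over smooth associative algebras. \'Alvarez-C\'onsul and Fern\'andez obtained one direction, for homological double derivations of quiver path algebras. The equivalence extends to every weight $N\geq2$, and no hypothesis is placed on the graded algebra, because smoothness and projectivity follow from the existence of a bi-symplectic form. We also construct a universal differential graded double Poisson model for every double Courant--Dorfman algebra, allowing a degenerate pairing and a singular base. As an application, exact double Courant algebroids are classified by the third Karoubi--de Rham cohomology group. In these results the homological vector field is an ordinary derivation, and we show that the correspondence is false for double derivations. Over a smooth affine curve, an exact double Courant algebroid comes from a homological double derivation if and only if its \v Severa class is zero and the curve is rational.
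\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to establish the \v Severa--Roytenberg correspondence in non-commutative algebraic geometry. In its classical form~\cite{Sev,Roy02}, the correspondence identifies Courant algebroids with symplectic $\NN Q$-manifolds of weight 2. Versions over commutative algebras are due to Roytenberg~\cite{Roy09} and Keller and Waldmann~\cite{KW15}, and Hayami~\cite{Hay23} has studied their analogues in higher weights.

For associative algebras, symplectic forms and Poisson brackets are replaced by the bi-symplectic forms of Crawley-Boevey, Etingof and Ginzburg~\cite{CBEG07} and the double Poisson brackets of Van den Bergh~\cite{VdB08}. \'Alvarez-C\'onsul and Fern\'andez treated weight 1 in~\cite{ACF15}. In weight 2, they introduced double Courant algebroids, and showed that one is induced by each homological bi-symplectic double derivation of the path algebra of a doubled graded quiver, taken with its canonical form~\cite[Theorem 7.7]{ACF17}. Together with Heluani~\cite{ACFH23}, they later extended the axioms to those of a double Courant--Dorfman algebra, constructed the standard example and its twists by closed 3-forms, and proved an equivalence with a class of double Poisson vertex algebras. The introduction of~\cite{ACFH23} places bi-symplectic $\NN Q$-algebras of weight 2 next to these two structures. To our knowledge, however, neither a converse of~\cite[Theorem 7.7]{ACF17} nor a correspondence beyond quivers has been proved.

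Our main result (Theorem~\ref{thm:main}) is that \emph{derived brackets give an equivalence from the groupoid of all bi-symplectic $\NN Q$-algebras of weight $2$ to the groupoid of all double Courant algebroids over smooth algebras}. The graded algebra is not assumed to be smooth, finitely generated or a tensor algebra, and the base ring is arbitrary. In particular, the smoothness of the algebra underlying a double Courant algebroid is necessary and sufficient for a bi-symplectic model to exist. The theorem holds in every weight $N\geq2$, with the double Courant algebroids of weight $N$ introduced in Definition~\ref{def:CD}. When the pairing is degenerate or the underlying algebra is singular, there is still a Poisson model: every double Courant--Dorfman algebra arises by derived brackets from a universal differential graded double Poisson algebra (Theorem~\ref{thm:universal}).

Our definition of an $\NN Q$-algebra differs from that of~\cite{ACF17} in that $Q$ is an ordinary derivation. A homological double derivation gives such a $Q$ by multiplying its two components, so the theorem of~\cite{ACF17} is a special case. The change cannot be avoided. We classify exact double Courant algebroids by a \v Severa class in Karoubi--de Rham cohomology (Theorem~\ref{thm:Severa}), and show that double derivations never produce one with non-zero class (Theorem~\ref{thm:obstruction}). Over a curve of positive genus, they do not produce any exact double Courant algebroid (Theorem~\ref{thm:curves}).

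Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:calculus}, we use the free-product method of Ginzburg and Schedler~\cite{GS12} to reduce the calculus of double derivations to ordinary Cartan calculus. In Section~\ref{sec:structure}, we reconstruct a bi-symplectic $\NN$-algebra of weight $N$ from its components of weight less than $N$. As in~\cite{Roy02,ACF17}, the component of weight $N$ is an Atiyah algebra. Section~\ref{sec:Courant} contains the correspondence and its Poisson counterpart, and Section~\ref{sec:exact} deals with exact double Courant algebroids.

\section{Notation and conventions}\label{sec:notation}

We work over a field $\kk$ of characteristic 0, with $\otimes=\otimes_\kk$. Algebras are unital and associative, but need not be finitely generated. We fix an integer $N\geq2$ and an algebra $R$. An \emph{$\NN$-algebra} is a graded algebra $A=\bigoplus_{n\geq0}A_n$ with a homomorphism $R\to A_0$. Morphisms respect this homomorphism, and derivations vanish on its image. It is important that $R$ is arbitrary, since we will also apply our results with $A_0$ in place of $R$.

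The grading is called \emph{weight}. Elements in formulae are homogeneous, $|a|$ is the weight of $a$, and $\bar a=|a|-N$. We use the Koszul sign rule, also when applying operators to tensors, and the bigraded sign rule for differential forms. Derivations act on tensors by the Leibniz rule. Elements of $A\otimes A$ are written $x'\otimes x''$, multiplication is denoted $m$, and $(u\otimes v)^\circ=(-1)^{|u||v|}v\otimes u$. We write $\tr$ for the projection onto $A_\natural=A/[A,A]$.

The dual of a graded $A$-bimodule $L$ is $L^\vee=\Hom_{A^\e}(L,A\otimes A)$, formed with the outer structure of $A\otimes A$ and made into a bimodule by the inner one. Put $B=A_0$, $A_+=A_{>0}$, and call $L_\red=B\otimes_AL\otimes_AB$ the \emph{reduction} of $L$. Reduction commutes with duality on finitely generated projective bimodules. A bimodule with weights bounded below vanishes if its reduction does. This gives \emph{Nakayama's lemma}: a homogeneous map between such bimodules, with projective target, is bijective if its reduction is.

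\section{Graded non-commutative calculus}\label{sec:calculus}

Most of this section is known for finitely generated ungraded algebras (see~\cite{CBEG07} and~\cite[Appendix A]{VdB08}, and~\cite{Pri20} for derived versions). We include proofs because we need it in the generality of Section~\ref{sec:notation}.

\subsection{Differential forms and smoothness}

Let $A$ be an $\NN$-algebra and $B=A_0$. We write $\Omega_R^\bullet A$ for the relative non-commutative differential forms, $\DR^\bullet_RA=(\Omega^\bullet_RA)_\natural$ for the Karoubi--de Rham complex, and $\DDer_RA=(\Omega^1_RA)^\vee$ for the double derivations. A derivation from $A$ to a $B$-bimodule consists of a derivation on $B$ and a bimodule map on $A_+/A_+^2$, so
\begin{equation}\label{eq:red}
(\Omega^1_RA)_\red=\Omega^1_RB\oplus A_+/A_+^2 .
\end{equation}

We call $A$ \emph{smooth} (over $R$) if $\Omega^1_RA$ is a finitely generated projective bimodule. For finitely generated algebras, this is the usual notion. If $T=\T_BM$ is a tensor algebra, then $\Omega^1_BT=T\otimes_BM\otimes_BT$~\cite[Proposition 2.6]{CQ95}. If $M$ is projective, then every derivation from $B$ to a $T$-bimodule extends to $T$, so that $\Omega^1_RT\cong T\otimes_B(\Omega^1_RB\oplus M)\otimes_BT$. Hence $T$ is smooth when $B$ is smooth and $M$ is finitely generated projective.

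A derivation $\theta$ of $A$ has a contraction $i_\theta$ and a Lie derivative $L_\theta=\dd i_\theta+i_\theta\dd$, and $[L_\theta,i_\eta]=i_{[\theta,\eta]}$. Let $\Eu$ be the derivation $a\mapsto|a|a$. A closed form $\gamma$ of weight $n>0$ equals $\dd(i_\Eu\gamma)/n$. In particular, $\dd$ is injective on $A$ and $A_\natural$ in positive weights.

A double derivation $\Theta$ has a contraction $i_\Theta$, which is a double derivation of $\Omega^\bullet_RA$, and a reduced contraction $\iota_\Theta\colon\DR^n_RA\to\Omega^{n-1}_RA$, given by $\iota_\Theta\tr\gamma=m((i_\Theta\gamma)^\circ)$. For smooth $A$, we will use the following two facts.
\begin{enumerate}
\item[(S1)] Let $\gamma\in\DR^n_RA$, with $n>0$. If $\iota_\Theta\gamma=0$ for all $\Theta$ in a generating set of $\DDer_RA$, then $\gamma=0$. Indeed, $n\gamma=\sum_j\pm\tr(\alpha_j\,\iota_{\Theta_j}\gamma)$ for dual bases $(\alpha_j)$, $(\Theta_j)$.
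\item[(S2)] Sending $\omega$ to $\iota(\omega)\colon\Theta\mapsto\iota_\Theta\omega$ identifies $\DR^2_RA$ with the space of bimodule maps $\beta\colon\DDer_RA\to\Omega^1_RA$ that are \emph{skew}, meaning that
\[
i_\Theta\beta(\Phi)=-(-1)^{|\Theta||\Phi|}\big(i_\Phi\beta(\Theta)\big)^\circ .
\]
Indeed, the space of all bimodule maps is $\Omega^1_RA\otimes_{A^\e}\Omega^1_RA$. The skew maps are the invariants of the signed flip, and $\DR^2_RA$ is its space of coinvariants.
\end{enumerate}

\subsection{Auxiliary variables}

Following~\cite{GS12}, let $\widetilde A=A*\kk\langle t_1,t_2,t_3\rangle$, regarded as an $\NN$-algebra over $R*\kk\langle t_1,t_2,t_3\rangle$, with $|t_i|=0$. Thus all derivations, including $\dd$, kill the $t_i$. Relative to this base, $\DR^1\widetilde A=\widetilde A\otimes_{A^\e}\Omega^1_RA$. For distinct $i_1,\dots,i_n$, the words $\tr(t_{i_1}a_1\cdots t_{i_n}a_n)$ span a copy of $A^{\otimes n}$ in $\widetilde A_\natural$, and different cyclic orders give independent copies. The same holds for forms.

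A double derivation $\Theta$ of $A$ and an element $w\in\widetilde A$ define a derivation $\Theta_w$ of $\widetilde A$, with
\begin{equation}\label{eq:Thetaw}
\Theta_w(a)=(-1)^{|w||\Theta(a)'|}\,\Theta(a)'\,w\,\Theta(a)'',
\qquad
i_{\Theta_w}\gamma=\tr(w\,\iota_\Theta\gamma),
\end{equation}
for $a\in A$ and $\gamma\in\DR^\bullet_RA$.

\subsection{Double brackets}

A \emph{double bracket} on $A$ will always have weight $-N$. It is a bilinear map $\db{-,-}\colon A\times A\to A\otimes A$ such that $H_a=\db{a,-}$ is a double derivation of weight $\bar a$, and
\begin{equation}\label{eq:skew}
\db{a,b}=-(-1)^{\bar a\bar b}\db{b,a}^\circ .
\end{equation}
It defines a bimodule map $H\colon\Omega^1_RA\to\DDer_RA$, $\dd a\mapsto H_a$, and it is \emph{non-degenerate} if $H$ is bijective. Put
\begin{equation}\label{eq:L}
\db{u\otimes v,c}_L=(-1)^{|v|(|u|+|\db{u,c}'|)}\,\db{u,c}'\otimes v\otimes\db{u,c}'' .
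\end{equation}
A derivation $\theta$, respectively a double derivation $\Theta$, is called \emph{Poisson} if for all $a,b\in A$,
\begin{gather}
\theta\db{a,b}=\db{\theta a,b}+(-1)^{|\theta|\bar a}\db{a,\theta b},\label{eq:P1}\\
(\Theta\otimes1)H_ab-(-1)^{|\Theta|\bar a}(1\otimes H_a)\Theta b=\db{\Theta a,b}_L .\label{eq:P2}
\end{gather}
The bracket is a \emph{double Poisson bracket} if every $H_a$ is Poisson, that is, if
\[
J(a,b,c)=(H_a\otimes1)H_bc-(-1)^{\bar a\bar b}(1\otimes H_b)H_ac-\db{\db{a,b},c}_L
\]
vanishes. This is the double Jacobi identity in the form of~\cite[Remark 2.2]{DSKV15}.

For $f\in\widetilde A_\natural$, let $X_f$ be the image of $\dd f$ under the map $\tr(w\,\dd a)\mapsto(H_a)_w$, and set $\{f,g\}=X_fg$. Then $X_{\tr(t_ia)}=(H_a)_{t_i}$, and $X_{\tr a}=m\circ H_a$ on $A$. By~\eqref{eq:skew}, we have $\{f,g\}=-(-1)^{\bar f\bar g}\{g,f\}$.

\begin{lemma}\label{lem:generators}
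Let $\xi=\theta$ for a derivation $\theta$ of $A$, or $\xi=\Theta_{t_1}$ for a double derivation $\Theta$. Then $\theta$, respectively $\Theta$, is Poisson if and only if $[\xi,X_f]=X_{\xi f}$ for all $f=\tr(t_2a)$ with $a\in A$. Moreover, \eqref{eq:P1}, \eqref{eq:P2} and the double Jacobi identity can be checked on generators of $A$.
\end{lemma}

\begin{proof}
The expression
\[
K(f,g)=([\xi,X_f]-X_{\xi f})g=\xi\{f,g\}-\{\xi f,g\}-(-1)^{|\xi|\bar f}\{f,\xi g\}
\]
is graded skew-symmetric. Take $f=\tr(t_2a)$ and $g=\tr(t_3b)$. For $\xi=\theta$, it is the defect of~\eqref{eq:P1}. For $\xi=\Theta_{t_1}$, it has one component for each cyclic order of the $t_i$. The component in $\tr(t_3At_1At_2A)$ is the defect of~\eqref{eq:P2} at $(a,b)$. By skew-symmetry, the other is the defect at $(b,a)$, up to sign. This proves the first claim. As $[\xi,X_f]-X_{\xi f}$ is a derivation, it suffices to let $b$ run over generators, and by skew-symmetry the same applies to $a$.

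In particular, $J(a,b,c)$ is one component of the Jacobiator of $\tr(t_1a)$, $\tr(t_2b)$, $\tr(t_3c)$. So it is invariant, up to sign, under simultaneous cyclic permutations of its arguments and tensor factors. It is a derivation in $c$, so it vanishes if it vanishes on generators.
\end{proof}

\subsection{Bi-symplectic forms}

A form $\omega\in\DR^2_RA$ of weight $N$ is \emph{non-degenerate} if $\iota(\omega)$ is bijective, and \emph{bi-symplectic} if it is also closed.

\begin{proposition}\label{prop:forms}
Let $A$ be an $\NN$-algebra.
\begin{enumerate}
\item[\textup{(i)}] If $A$ has a non-degenerate $2$-form, then $A$ is smooth.
\item[\textup{(ii)}] If $A$ is smooth, the equation $\iota_{H_a}\omega=\dd a$ gives a bijection between non-degenerate $2$-forms of weight $N$ and non-degenerate double brackets. The form is closed if and only if the bracket is double Poisson.
\item[\textup{(iii)}] Let $\omega$ be bi-symplectic. For a derivation $\theta$ and a double derivation $\Theta$ of weight $n\geq0$,
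\begin{align*}
\theta\text{ is Poisson}&\iff L_\theta\omega=0\iff\theta=X_S\text{ for some }S\in(A_\natural)_{n+N},\\
\Theta\text{ is Poisson}&\iff\dd\iota_\Theta\omega=0\iff\Theta=H_a\text{ for some }a\in A_{n+N}.
\end{align*}
The elements $S$ and $a$ are unique, and $[X_S,X_{S'}]=X_{\{S,S'\}}$ for $S,S'\in A_\natural$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\omega$ as a finite sum $\sum_j\tr(\alpha_j\beta_j)$ of products of 1-forms. Then $\iota(\omega)$ factors through the bimodule map $\Theta\mapsto(i_\Theta\alpha_j,i_\Theta\beta_j)_j$, whose target is free of finite rank. Since $\iota(\omega)$ is an isomorphism, $\Omega^1_RA$ is a direct summand of this target.

(ii) If $\beta=H^{-1}$, then $i_{H_a}\beta(H_b)=\db{a,b}$, and the $H_a$ generate $\DDer_RA$. So $\beta$ is skew if and only if~\eqref{eq:skew} holds, and (S2) gives the bijection. By~\eqref{eq:Thetaw}, $i_{X_f}\omega=\dd f$, and $\xi\mapsto i_\xi\omega$ is the bijection from derivations of $\widetilde A$ to $\DR^1\widetilde A$ obtained by applying $\widetilde A\otimes_{A^\e}-$ to $\iota(\omega)$. The Cartan identities give
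\begin{equation}\label{eq:Cartan}
i_{[\xi,X_f]-X_{\xi f}}\,\omega=-(-1)^{|\xi|\bar f}\,i_{X_f}L_\xi\omega .
\end{equation}
Let $\xi$ be as in Lemma~\ref{lem:generators}. By that lemma, and (S1) for $A*\kk\langle t_1\rangle$, the Poisson condition is equivalent to $L_\xi\omega=0$. For $\xi=(H_a)_{t_1}$ we have $L_\xi\omega=\tr(t_1\,\iota_{H_a}\dd\omega)$. By (S1) again, the double Jacobi identity is equivalent to $\dd\omega=0$.

(iii) Now $L_\xi\omega=\dd i_\xi\omega$. This vanishes if and only if $i_\xi\omega=\dd f$, with $f=i_\Eu i_\xi\omega/(n+N)$. This $f$ lies in $A_\natural$ if $\xi=\theta$, and has the form $\tr(t_1a)$ if $\xi=\Theta_{t_1}$. Uniqueness holds because $\dd$ is injective in positive weights, and the last formula follows from~\eqref{eq:Cartan}.
\end{proof}

\section{Bi-symplectic $\NN$-algebras of weight $N$}\label{sec:structure}

\subsection{The underlying graded algebra}

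\begin{framework}\label{fw}
Let $A$ be an $\NN$-algebra with a bi-symplectic form $\omega$ of weight $N$. Put $B=A_0$ and $M=A_+/A_+^2$, and let $P\subset A$ be the subalgebra generated by $A_{<N}$.
\end{framework}

The next result shows that the tensor-algebra hypothesis of~\cite{ACF17} is automatic. Part (ii) extends the restriction theorems of~\cite[\S5]{ACF17}.

\begin{proposition}\label{prop:structure}
In Framework~\ref{fw}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] The algebra $B$ is smooth, $M$ is a finitely generated projective $B$-bimodule, and every graded bimodule section $M\to A_+$ induces an isomorphism $\T_BM\cong A$.
\item[\textup{(ii)}] We have $M_p=0$ for $p>N$, and $a\mapsto H_a$ induces isomorphisms $M_N\cong\DDer_RB$ and $M_p\cong M_{N-p}^\vee$ for $0<p<N$.
\item[\textup{(iii)}] The bracket restricts to $P\cong\T_B(M_{<N})$, where it is the bracket of a bi-symplectic form relative to $B$.
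\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first two claims follow from Proposition~\ref{prop:forms}(i) and~\eqref{eq:red}. A section gives a surjection $T=\T_BM\to A$. The induced map $A\otimes_T\Omega^1_RT\otimes_TA\to\Omega^1_RA$ is bijective, by~\eqref{eq:red} and Nakayama's lemma. Suppose that $c\neq0$ has the least possible weight $n$ in the kernel of $T\to A$, so $n>0$. Then $\dd c$ maps to zero in $A\otimes_T\Omega^1_RT\otimes_TA$, and hence in its quotient $A\otimes_BM\otimes_BA$. As $T_{<n}=A_{<n}$, this quotient agrees in weight $n$ with $\Omega^1_BT$. So $\dd c=0$ in $\Omega^1_BT$. Contracting with $\Eu$ gives $nc=0$, a contradiction.

(ii) The reduction of $H$ is an isomorphism $\Omega^1_RB\oplus M\to\DDer_RB\oplus M^\vee$ of weight $-N$, whose target lies in weights $\leq0$. The claims are its homogeneous components.

(iii) For $x\in A_{<N}$, the weight of $H_x$ is negative, so $H_x$ kills $B$ and maps $P$ to $P\otimes P$. The algebra $P$ is smooth over $B$, and its bracket is non-degenerate relative to $B$, by (ii) and Nakayama's lemma. Now apply Proposition~\ref{prop:forms}(ii) over $B$.
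\end{proof}

\begin{lemma}\label{lem:detect}
In Framework~\ref{fw}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $a\in A_+$ and $\db{a,z}=0$ for all $z\in A_{<N}$, then $a=0$.
\item[\textup{(ii)}] If $\delta\in A\otimes A$ has positive weight and $\db{\delta,z}_L=\db{\delta^\circ,z}_L=0$ for all $z\in A_{<N}$, then $\delta=0$.
\item[\textup{(iii)}] A Poisson derivation of non-negative weight that vanishes on $A_{<N}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of $\omega$ in $\DR^2_BA$ is a sum of words of weight $N$, each containing two differentials of elements of positive weight. These elements lie in $A_{<N}$, so $H_a$ kills them. As $H_a$ also kills $B$, we get $\dd a=\iota_{H_a}\omega=0$ in $\Omega^1_BA$. Contracting with $\Eu$ gives $a=0$.

(ii) Write $\delta=\sum u_j\otimes v_j$, with the $v_j$ homogeneous and linearly independent. The first condition gives $\db{u_j,z}=0$, so $\delta\in B\otimes A$ by (i). The second gives $\delta\in A\otimes B$. Thus $\delta\in B\otimes B$, which has weight 0.

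(iii) Let $\theta$ be the derivation, $a\in A_N$ and $z\in A_{<N}$. Since $\db{a,z}$ has weight less than $N$, \eqref{eq:P1} gives $\db{\theta a,z}=0$. So $\theta a=0$ by (i), and $A_{\leq N}$ generates $A$.
\end{proof}

\subsection{The double Atiyah algebra}

Let $\At(P)\subset\DDer_RP$ be the space of Poisson double derivations of weight 0. Its elements need not vanish on $B$.

\begin{lemma}\label{lem:Atiyah}
The map $h\colon A_N\to\At(P)$, $a\mapsto H_a|_P$, is an isomorphism of $B$-bimodules.
\end{lemma}

\begin{proof}
The map is well defined because $H_a$ is Poisson of weight 0. It is a bimodule map because $H_b|_P=0$ for $b\in B$, and it is injective by Lemma~\ref{lem:detect}(i). Let $\Theta\in\At(P)$. By Proposition~\ref{prop:structure}(ii), $\Theta|_B=H_a|_B$ for some $a\in A_N$. Then $\Theta-h(a)$ is a Poisson double derivation of $P$ relative to $B$. By Propositions~\ref{prop:structure}(iii) and~\ref{prop:forms}(iii), it lies in $h(P_N)$.
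\end{proof}

\subsection{Reconstruction from low weights}

Let $C$ be an $\NN$-algebra with $C_n=0$ for $n\geq N$. A \emph{partial double derivation} of $C$ is a homogeneous linear map $C\to C\otimes C$ that kills $R$ and satisfies the Leibniz rule on all products $yz$ with $|y|+|z|<N$.

\begin{definition}\label{def:metric}
A \emph{metric algebra of weight $N$} is such an algebra $C$, together with a bilinear map $\ip{-,-}\colon C\times C\to C\otimes C$ of weight $-N$ that satisfies~\eqref{eq:skew} and the double Jacobi identity, and for which every $\ip{x,-}$ is a partial double derivation. We say that $C$ lies \emph{over} $B=C_0$.

It is \emph{non-degenerate} if $C$ is the quotient of a tensor algebra $\T_B(M_1\oplus\dots\oplus M_{N-1})$ by the elements of weight $\geq N$, where each $M_p$ is a finitely generated projective bimodule of weight $p$, and $x\mapsto\ip{x,-}$ gives isomorphisms $M_p\cong M_{N-p}^\vee$.
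\end{definition}

For $N=2$, the Jacobi identity is vacuous, and a metric algebra $B\oplus E$ is just a $B$-bimodule $E$ with a symmetric pairing in the sense of~\cite{ACF17,ACFH23}. In Framework~\ref{fw}, let $\tau A=A/A_{\geq N}$. We identify it with $A_{<N}$ as a vector space and put $\ip{x,y}=\db{x,y}$. By Proposition~\ref{prop:structure}, $\tau A$ is a non-degenerate metric algebra over a smooth algebra. The next result, which extends~\cite[Theorem 6.12]{ACF17}, reverses this construction.

\begin{theorem}\label{thm:metric}
The functor $\tau$ is an equivalence from the groupoid of bi-symplectic $\NN$-algebras of weight $N$ to the groupoid of non-degenerate metric algebras of weight $N$ over smooth algebras.
\end{theorem}

\begin{proof}
\emph{Essential surjectivity.} Let $C$ be as in Definition~\ref{def:metric}, with $B$ smooth. Put $M'=M_1\oplus\dots\oplus M_{N-1}$ and $P=\T_BM'$. The restriction of $\ip{-,-}$ to $M'\times M'$ extends by the Leibniz rule to a double bracket on $P$ relative to $B$, which agrees with $\ip{-,-}$ on $P_{<N}=C$. It is double Poisson by Lemma~\ref{lem:generators}, and non-degenerate by Nakayama's lemma. So it comes from a bi-symplectic form $\omega_P\in\DR^2_BP$. Choose a lift $\lambda_1\in\DR^1_RP$ of $i_\Eu\omega_P/N$, of weight $N$.

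Let $D=\DDer_RB$, and let $(p_j)$, $(\alpha_j)$ be dual bases of $D$ and $\Omega^1_RB$. Writing $D[-N]$ for a copy of $D$ in weight $N$, define
\begin{equation}\label{eq:model}
A=\T_B(M'\oplus D[-N]),\qquad
\omega=\dd\Big(\lambda_1+\sum_j\tr(p_j\alpha_j)\Big).
\end{equation}
Then $A$ is smooth, $\omega$ is closed of weight $N$, and the image of $\omega$ in $\DR^2_BA$ is $\omega_P$. For reasons of weight, the reduction of $\iota(\omega)$ is the direct sum of three maps
\[
(D[-N])^\vee\to\Omega^1_RB,\qquad (M')^\vee\to M',\qquad D\to D[-N].
\]
An element of $(D[-N])^\vee$ is a double derivation $\Theta$ that kills $P$, and $\iota_\Theta\omega=\sum_j\Theta(p_j)''\alpha_j\Theta(p_j)'$. So the first map is the inverse of the biduality isomorphism. By (S2), the third map is minus the transpose of the first. The second can be computed with double derivations that kill $B$, so it is the reduction of $\iota(\omega_P)$. All three are bijective, and $\omega$ is bi-symplectic by Nakayama's lemma.

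For $x\in A_{<N}$, the double derivation $H_x$ defined by $\omega$ has negative weight, so it kills $B$ and preserves $P$. Hence $\iota_{H_x}\omega_P=\dd x$ in $\Omega^1_BA$, and therefore in its retract $\Omega^1_BP$. Thus the bracket of $A$ restricts to that of $P$, and $\tau A=C$.

\emph{Full faithfulness.} Let $(A,\omega)$ and $(A',\omega')$ be bi-symplectic, and let $\varphi\colon\tau A\to\tau A'$ be an isomorphism. By Proposition~\ref{prop:structure}, it extends uniquely to an algebra isomorphism $\varphi\colon P\to P'$, which preserves brackets. By Lemma~\ref{lem:Atiyah}, a bracket-preserving extension to $A$ must be given on $A_N$ by $\varphi_N=(h')^{-1}\varphi_*h$, so it is unique.

Conversely, $\varphi_N$ is a bimodule isomorphism that agrees with $\varphi$ on $P_N$. Since $A=P*_B\T_BM_N$ and $A_N=P_N\oplus M_N$, the maps $\varphi$ and $\varphi_N$ extend to an algebra morphism $A\to A'$. The same construction for $\varphi^{-1}$ gives its inverse. We may therefore identify $A$ with $A'$. We then have two double Poisson brackets on $A$ that agree on $A_{\leq N}\times P$. For $a,b\in A_N$, let $\delta(a,b)$ be the difference of their values. Subtracting the two Jacobi identities for $(a,b,z)$ gives $\db{\delta(a,b),z}_L=0$ for all $z\in A_{<N}$. Also $\delta(a,b)^\circ=-\delta(b,a)$, so $\delta(a,b)=0$ by Lemma~\ref{lem:detect}(ii). The brackets thus agree on generators, and $\omega=\omega'$ by Proposition~\ref{prop:forms}(ii).
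\end{proof}

\section{Double Courant algebroids and $\NN Q$-algebras}\label{sec:Courant}

\subsection{Double Courant algebroids of weight $N$}

The following is a non-commutative counterpart of the higher Courant--Dorfman algebras of~\cite{Hay23}.

\begin{definition}\label{def:CD}
Let $C$ be a metric algebra of weight $N$. A \emph{pre-Courant structure} on $C$ consists of a derivation $\partial$ of weight 1 and a bilinear map $\cc{-,-}\colon C\times C\to C\otimes C$ of weight $1-N$, such that for all $x,y\in C$,
\begin{enumerate}
\item[(a)] $\cc{x,-}$ is a partial double derivation satisfying~\eqref{eq:P2} with respect to $\ip{-,-}$;
\item[(b)] $\cc{x,y}=\ip{\partial x,y}$ if $|x|<N-1$;
\item[(c)] $\partial\ip{x,y}=\cc{x,y}-(-1)^{\bar x\bar y}\cc{y,x}^\circ$.
\end{enumerate}
It makes $C$ a \emph{double Courant--Dorfman algebra of weight $N$} if, in addition,
\begin{enumerate}
\item[(d)] $\partial^2=0$, and $\cc{\partial x,y}=0$ for all $x,y\in C$;
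\item[(e)] $(\cc{x,-}\otimes1)\cc{y,z}-(1\otimes\cc{y,-})\cc{x,z}=\cc{\cc{x,y},z}_L$ for all $x,y,z\in C_{N-1}$.
\end{enumerate}
Here $\ip{-,-}_L$ is defined as in~\eqref{eq:L}, and
\[
\cc{u\otimes v,z}_L=(-1)^{|v|(|u|+1+|\cc{u,z}'|)}\cc{u,z}'\otimes v\otimes\cc{u,z}''
+(-1)^{|u|}\ip{u\otimes\partial v,z}_L .
\]
A \emph{double Courant algebroid of weight $N$} is a double Courant--Dorfman algebra of weight $N$ whose metric algebra is non-degenerate. Morphisms preserve all the operations.
\end{definition}

\begin{example}\label{ex:two}
Let $N=2$ and $C=B\oplus E$. By (b) and (c), $\cc{b,e}=\ip{\partial b,e}$ and $\cc{e,b}=\rho(e)(b)$, where the \emph{anchor} $\rho\colon E\to\DDer_RB$ is given by $\rho(e)(b)=\ip{e,\partial b}$. For $b,c\in B$ and $e,f,g\in E$, the remaining axioms are (e) and
\begin{gather*}
\cc{e,bf}=\rho(e)(b)f+b\cc{e,f},\qquad \cc{e,fb}=\cc{e,f}b+f\rho(e)(b),\\
(\rho(e)\otimes1)\ip{f,g}=\ip{\cc{e,f},g}_L+(1\otimes\ip{f,-})\cc{e,g},\\
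\partial\ip{e,f}=\cc{e,f}+\cc{f,e}^\circ,\qquad\cc{\partial b,e}=0,\qquad\ip{\partial b,\partial c}=0.
\end{gather*}
Writing $\otimes_1$ for insertion of a middle factor, the right-hand side of (e) is computed by
\[
\cc{e\otimes b,g}_L=\cc{e,g}\otimes_1b+\ip{e,g}\otimes_1\partial b,\qquad
\cc{b\otimes e,g}_L=-\ip{\partial b,g}\otimes_1e .
\]
So in weight 2 we recover the $R$-linear double Courant--Dorfman algebras and double Courant algebroids of~\cite[Definition 6.2]{ACFH23}. We use this form of the axioms in place of the earlier one in~\cite[Definition 7.1]{ACF17}.
\end{example}

\subsection{Derived brackets}

\begin{definition}
A \emph{double Poisson $\NN Q$-algebra} is an $\NN$-algebra with a double Poisson bracket (of weight $-N$) and a Poisson derivation $Q$ of weight 1 such that $Q^2=0$. A \emph{bi-symplectic $\NN Q$-algebra of weight $N$} is an $\NN$-algebra with a bi-symplectic form $\omega$ of weight $N$ and a derivation $Q$ of weight 1 such that $L_Q\omega=0$ and $Q^2=0$.
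\end{definition}

By Proposition~\ref{prop:forms}, the second notion is a special case of the first. In that case $Q=X_S$ for a unique $S\in(A_\natural)_{N+1}$, and $Q^2=\frac12X_{\{S,S\}}$, so $Q^2=0$ is equivalent to $\{S,S\}=0$.

\begin{lemma}\label{lem:derived}
Let $A$ be an $\NN$-algebra with a double Poisson bracket and a Poisson derivation $Q$ of weight $1$. Let $\partial$ be the derivation induced by $Q$ on the metric algebra $\tau A=A/A_{\geq N}$, and put
\begin{equation}\label{eq:derived}
\cc{x,y}=\db{Qx,y}\qquad(x,y\in A_{<N}).
\end{equation}
This is a pre-Courant structure, and the left-hand side of \textup{(e)} minus its right-hand side is
\begin{equation}\label{eq:defect}
-\db{\db{Q^2x,y},z}_L .
\end{equation}
If $Q^2=0$, then $\tau A$ is a double Courant--Dorfman algebra of weight $N$.
\end{lemma}

\begin{proof}
Axiom (a) holds because $H_{Qx}$ is a Poisson double derivation of weight $\leq0$. Axiom (b) is clear, and (c) is~\eqref{eq:P1} combined with~\eqref{eq:skew}. By the Jacobi identity, the left-hand side of (e) is $\db{\db{Qx,Qy},z}_L$.

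If $|u|+|v|=N-1$, then $\cc{u\otimes v,z}_L=\db{Q(u\otimes v),z}_L$. Indeed, $Qv=\partial v$ unless $|u|=0$, and in that case $\db{u,z}=0$. So the right-hand side of (e) is $\db{Q\cc{x,y},z}_L$. Now~\eqref{eq:defect} follows from $Q\cc{x,y}=\db{Q^2x,y}+\db{Qx,Qy}$. Finally, $Q^2=0$ implies (d).
\end{proof}

\subsection{The correspondence}

We return to Framework~\ref{fw}, and put $C=\tau A$.

\begin{proposition}\label{prop:pre}
Taking $Q=X_S$ in Lemma~\ref{lem:derived} gives a bijection from $(A_\natural)_{N+1}$ to the set of pre-Courant structures on $C$.
\end{proposition}

\begin{proof}
Conditions (a)--(c) are linear in $(\partial,\cc{-,-})$, and the map is linear. If $S$ gives the zero structure, then $X_S$ vanishes on $A_{<N}$, by Lemma~\ref{lem:detect}(i). Hence $X_S=0$ by Lemma~\ref{lem:detect}(iii), and $S=0$.

Now take any pre-Courant structure. As $B$ is smooth, $\Der_R(B,A_1)=A_1\otimes_{B^\e}\DDer_RB$. By Proposition~\ref{prop:structure}(ii), there are $e_j\in A_1$ and $a_j\in A_N$ such that
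\begin{equation}\label{eq:symbol}
\partial|_B=\sum_j(H_{a_j})_{e_j}\big|_B=X_{S_1}|_B,\qquad\text{where } S_1=\sum_j\tr(e_ja_j).
\end{equation}
The second equality uses $H_{e_j}|_B=0$, which holds because $N\geq2$. After subtracting the structure defined by $S_1$, we may assume that $\partial B=0$. Then $\cc{x,b}=0$ for all $x\in C$ and $b\in B$, by (b) and (c).

Let $x\in C_{N-1}$. Since $P=\T_B(M_{<N})$, the partial double derivation $\cc{x,-}$ extends to a double derivation of $P$ relative to $B$. It has weight 0, and it is Poisson by (a) and Lemma~\ref{lem:generators}. By Proposition~\ref{prop:forms}(iii), applied to $P$ over $B$, it equals $H_{qx}|_P$ for a unique $qx\in P_N$. Put $q=\partial$ in weights less than $N-1$. We obtain a linear map $q\colon C\to P$ such that $\cc{x,y}=\db{qx,y}$ for all $x,y\in C$, and (c) becomes
\begin{equation}\label{eq:q}
H_{qx}=qH_x-(-1)^{\bar x}H_xq\quad\text{on }C .
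\end{equation}

We claim that $\varepsilon=q(yz)-q(y)z-(-1)^{|y|}y\,q(z)$ vanishes whenever $|y|+|z|<N$. This is clear unless $|y|+|z|=N-1$. In that case, for any $x\in C$, the terms of $H_x(y)z\pm yH_x(z)$ have weight at most $N-2$, so $q$ obeys the Leibniz rule on them. Expanding the right-hand side of~\eqref{eq:q} on $yz$, we find that its failure to obey the Leibniz rule is $\pm H_x\varepsilon$. The left-hand side is a double derivation, so $H_x\varepsilon=0$ for all $x\in C$. By Lemma~\ref{lem:detect}(i), $\varepsilon=0$.

Therefore $q$ extends to a derivation of $P$ relative to $B$, which is Poisson by~\eqref{eq:q} and Lemma~\ref{lem:generators}. By Proposition~\ref{prop:forms}(iii) for $P$ over $B$, it equals $m\circ H_a|_P$ for some $a\in P_{N+1}$. Then $S=\tr a\in A_\natural$ induces the given structure.
\end{proof}

\begin{proposition}\label{prop:master}
The pre-Courant structure defined by $S\in(A_\natural)_{N+1}$ satisfies \textup{(d)} and \textup{(e)} if and only if $\{S,S\}=0$.
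\end{proposition}

\begin{proof}
Lemma~\ref{lem:derived} gives one implication. Assume (d) and (e), and let $Q=X_S$, so that $Q^2$ is a Poisson derivation. If $|x|<N-1$, then $\db{Q^2x,y}=\cc{\partial x,y}=0$ for all $y\in C$, so $Q^2x=0$ by Lemma~\ref{lem:detect}(i).

Let $|x|=N-1$ and $y\in C$, and put $\delta(x,y)=\db{Q^2x,y}$. The tensor $\db{x,y}$ has weight less than $N-1$, so $Q^2$ kills it, and~\eqref{eq:P1} gives $\delta(x,y)=-\db{x,Q^2y}$. Hence $\delta(x,y)=0$ if $|y|<N-1$, and $\delta(x,y)^\circ=-\delta(y,x)$ if $|y|=N-1$.

In the latter case, we have $\db{\delta(x,y),z}_L=0$ for all $z\in C$. For $|z|=N-1$, this follows from (e) and~\eqref{eq:defect}. For $|z|<N-1$, it follows from $J(Q^2x,y,z)=0$, because $H_{Q^2x}$ vanishes in weights less than $N-1$. The three parts of Lemma~\ref{lem:detect}, in the order (ii), (i), (iii), now give $\delta(x,y)=0$, then $Q^2x=0$, and finally $Q^2=0$.
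\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $R$ be any algebra and $N\geq2$. The functor $(A,\omega,Q)\mapsto\tau A$ is an equivalence from the groupoid of bi-symplectic $\NN Q$-algebras of weight $N$ to the groupoid of double Courant algebroids of weight $N$ over smooth $R$-algebras.

In particular, for every double Courant algebroid $(B,E,\ip{-,-},\partial,\cc{-,-})$ with $B$ smooth, there is a bi-symplectic $\NN Q$-algebra $(A,\omega,Q)$ of weight $2$ such that
\[
A_0=B,\quad A_1=E,\quad\partial b=Qb,\quad\ip{e,f}=\db{e,f},\quad\cc{e,f}=\db{Qe,f}.
\]
It is unique up to a unique isomorphism fixing $B$ and $E$, and every bi-symplectic $\NN Q$-algebra of weight $2$ arises in this way.
\end{theorem}

\begin{proof}
The functor is well defined by Proposition~\ref{prop:structure} and Lemma~\ref{lem:derived}. It is essentially surjective by Theorem~\ref{thm:metric} and Propositions~\ref{prop:pre} and~\ref{prop:master}. By Theorem~\ref{thm:metric}, an isomorphism $\tau A\to\tau A'$ of double Courant algebroids extends uniquely to an isomorphism $\Phi\colon(A,\omega)\to(A',\omega')$. The Poisson derivations $\Phi Q\Phi^{-1}$ and $Q'$ induce the same pre-Courant structure, so they are equal by Proposition~\ref{prop:pre}.
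\end{proof}

By Proposition~\ref{prop:structure}, $A$ is finitely generated over $R$ exactly when $B$ is. So the equivalence restricts to finitely generated algebras on both sides.

\subsection{Degenerate pairings and singular algebras}

Theorem~\ref{thm:main} shows that a double Courant--Dorfman algebra has no bi-symplectic model if it is degenerate or lies over a non-smooth algebra. Both restrictions disappear for Poisson models. A complex similar to the one used below underlies the transgression of commutative Courant algebroids in~\cite{BR18}.

\begin{theorem}\label{thm:universal}
For every double Courant--Dorfman algebra $C$ of weight $N$, there is a double Poisson $\NN Q$-algebra $U(C)$ with $\tau U(C)=C$, such that
\[
\tau\colon\Hom(U(C),A)\longrightarrow\Hom(C,\tau A)
\]
is bijective for every double Poisson $\NN Q$-algebra $A$. Thus $\tau$ has a fully faithful left adjoint.
\end{theorem}

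\begin{proof}
Let $V=C\oplus V_N$, where $V_N$ is a copy of $C_{N-1}/\partial C_{N-2}$ in weight $N$. Let $Q\colon V\to V$ be $\partial$ in weights less than $N-1$, the projection in weight $N-1$, and zero on $V_N$. Then $Q^2=0$. Define $\db{-,-}\colon V\times V\to V\otimes V$ to be $\ip{-,-}$ on $C\times C$, and set
\[
\db{Qx,z}=\cc{x,z},\qquad\db{z,Qx}=-\cc{x,z}^\circ,\qquad\db{Qx,Qy}=Q\cc{x,y},
\]
for $x,y\in C_{N-1}$ and $z\in C$. By (d), the right-hand sides depend on $x$ only through $Qx$. Applying $Q$ to (c) gives $Q\cc{x,y}=-(Q\cc{y,x})^\circ$. So the last formula depends on $y$ only through $Qy$, and~\eqref{eq:skew} holds on $V$.

Next, $Q$ satisfies~\eqref{eq:P1} on $V$. On $C\times C$, this is (b) and (c). For a pair $(Qx,z)$ with $x\in C_{N-1}$ and $z\in V$, it is clear if $|z|\geq N-1$. If $|z|<N-1$, then (b) and (c) give $\cc{x,z}=\partial\ip{x,z}+\ip{x,\partial z}$. Hence
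\[
\partial\cc{x,z}=\partial\ip{x,\partial z}=\cc{x,\partial z},
\]
by (c) and (d), as required. The remaining pairs follow by skew-symmetry.

Extend the bracket and $Q$ to the free algebra $F=\T_\kk V$. By Lemma~\ref{lem:generators} over $\kk$, the derivation $Q$ is Poisson, so
\[
QJ(a,b,c)=J(Qa,b,c)\pm J(a,Qb,c)\pm J(a,b,Qc).
\]
We check that $J=0$ on $V$, using its cyclic symmetry. If at most one argument lies in $V_N$, this follows from Definition~\ref{def:metric} and (a). Let $x,y\in C_{N-1}$ and $z\in C$. If $|z|=N-1$, the equation $J(Qx,Qy,z)=0$ is (e), and applying $Q$ to it gives $J(Qx,Qy,Qz)=0$. If $|z|<N-1$, applying $Q$ to $J(Qx,y,z)=0$ gives $J(Qx,Qy,z)=0$. Thus the bracket of $F$ is double Poisson.

Denote the product of $F$ by a dot. Let $I$ be the ideal generated by the elements
\[
1_F-1_C,\qquad y\cdot z-yz\quad(y,z\in C,\ |y|+|z|<N),
\]
and by their images under $Q$. It is stable under $Q$. If $r$ is one of the displayed elements and $v\in V$, then $\db{v,r}\in I\otimes F+F\otimes I$, because $H_v|_C$ is a partial double derivation of weight $\leq0$. The same follows for $\db{v,Qr}=\pm(Q\db{v,r}-\db{Qv,r})$. By the Leibniz rules and skew-symmetry, the bracket descends to $U(C)=F/I$. This is an $\NN$-algebra via $R\to C_0$, and both $Q$ and the bracket kill $R$.

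The relations show that $C\to U(C)_{<N}$ is surjective. It is also injective, because the algebra map $F\to C$ that fixes $C$ and kills $V_N$ intertwines $Q$ with $\partial$, and hence kills $I$. So $\tau U(C)=C$. Finally, a morphism $C\to\tau A$ extends uniquely to a chain map $V\to A$. This map preserves brackets by~\eqref{eq:derived} and~\eqref{eq:P1}, and the induced algebra map $F\to A$ kills $I$.
\end{proof}

\section{Exact double Courant algebroids}\label{sec:exact}

In this section $N=2$ and $B$ is smooth. We write $D=\DDer_RB$ and $(\Omega,\dd_B)=(\Omega^\bullet_RB,\dd)$.

\subsection{The \v Severa class}

A double Courant algebroid $E$ over $B$ is \emph{exact} if the sequence $0\to\Omega^1\to E\to D\to0$ defined by $\partial$ and $\rho$ is exact. Examples were constructed from closed 3-forms in~\cite[\S8]{ACF17} and~\cite{ACFH23}. The next result is the analogue of \v Severa's classification~\cite{Sev}, and its proof follows the approach of~\cite[\S5]{Roy02}.

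\begin{theorem}\label{thm:Severa}
Exact double Courant algebroids over $B$, up to isomorphisms fixing $B$, are in bijection with $H^3(\DR^\bullet_RB)$.
\end{theorem}

\begin{proof}
Since $D$ is projective, $\rho$ has a bimodule section $\sigma$. There is a unique bimodule map $\gamma\colon D\to\Omega^1$ with $\ip{\sigma Y,\sigma Z}=i_Y\gamma(Z)$, and the section $\sigma-\frac12\gamma$ is isotropic. So we may assume that
\[
E=D\oplus\Omega^1,\qquad\ip{Y+\alpha,Z+\beta}=i_Y\beta+(i_Z\alpha)^\circ,\qquad\partial=\dd_B .
\]
Let $(A,\omega)$ be the model~\eqref{eq:model} of this metric algebra. Give $A$ a second grading, equal to 0 on $B$ and $\Omega^1$, and to 1 on both copies of $D$. Let $\nu$ be the corresponding Euler derivation. Choosing $\lambda_1$ homogeneous, we can arrange that $\omega$ has $\nu$-degree 1, so the bracket has $\nu$-degree $-1$. The parts of $\nu$-degree 0 in $A$ and $A_\natural$ are $\Omega$ and $\DR^\bullet_RB$, and the bracket vanishes on $\Omega$. Moreover, for $f\in A_\natural$,
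\begin{equation}\label{eq:basic}
X_f|_\Omega=0\quad\Longrightarrow\quad f\in\DR^\bullet_RB .
\end{equation}
Indeed, in each word of $\omega$ at least one of the two differentials is applied to an element of $\Omega$, so $\nu f=i_\nu i_{X_f}\omega=0$.

By~\eqref{eq:symbol}, there is an $S_1$ of weight 3 and $\nu$-degree 1 with $X_{S_1}|_B=\dd_B$. Then $\dd_B-X_{S_1}|_\Omega$ is a derivation of $\Omega$ that kills $B$. It is given by an element $\sum_j\beta_j\otimes Y_j$ of $\Hom_{B^\e}(\Omega^1,\Omega^2)=\Omega^2\otimes_{B^\e}D$. Regard the $Y_j$ as elements of $E$, so that $H_{Y_j}|_\Omega=i_{Y_j}$. Then $S_0=S_1+\sum_j\tr(\beta_jY_j)$ satisfies $X_{S_0}|_\Omega=\dd_B$. As $\dd_B^2=0$ and $\{S_0,S_0\}$ has $\nu$-degree 1, \eqref{eq:basic} gives $\{S_0,S_0\}=0$.

By Propositions~\ref{prop:pre} and~\ref{prop:master}, the structures to be classified correspond to the solutions of $\{S,S\}=0$ with $X_S|_B=\dd_B$. For such a solution, $X_S(\dd_Bb)=0$, so $X_S|_\Omega=\dd_B$. By~\eqref{eq:basic},
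\begin{equation}\label{eq:twist}
S=S_0+\phi,\qquad\phi\in\DR^3_RB .
\end{equation}
For any $S$ of this form, $\{S,S\}=2\,\dd_B\phi$. So the structures correspond to the closed 3-forms.

An isomorphism between two of them that fixes $B$ is an isometry of $E$ that fixes $\Omega^1$ and commutes with $\rho$. By (S2), these isometries are the maps $Y+\alpha\mapsto Y+\alpha-\iota_Y\beta$, with $\beta\in\DR^2_RB$. The derivation $X_\beta$ lowers the $\nu$-degree, kills $\Omega$, and sends $Y$ to $-\iota_Y\beta$. So $\exp X_\beta$ is the extension of this isometry provided by Theorem~\ref{thm:metric}. It sends $S_0+\phi$ to $S_0+\phi-\dd_B\beta$, which completes the proof.
\end{proof}

We call $[\phi]$ the \emph{\v Severa class}, and the algebroid of class zero the \emph{standard} one.

\subsection{Homological double derivations}

Let $(A,\omega)$ be bi-symplectic of weight 2. In~\cite[Definition 7.2]{ACF17}, the role of $Q$ is played by a double derivation $\bQ$ of weight 1 with $\dd\iota_\bQ\omega=0$, whose double Schouten--Nijenhuis bracket with itself is zero. The last condition means that
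\begin{equation}\label{eq:coass}
(\bQ\otimes1+1\otimes\bQ)\bQ=0 .
\end{equation}
By Proposition~\ref{prop:forms}, $\bQ=H_\Sigma$ for some $\Sigma\in A_3$. By the Jacobi identity and Lemma~\ref{lem:detect}(ii), \eqref{eq:coass} is equivalent to $\db{\Sigma,\Sigma}=0$ (cf.~\cite[Lemma 7.3]{ACF17}). In that case $S=\tr\Sigma$ satisfies $\{S,S\}=0$. The brackets~\eqref{eq:derived} of $Q=X_S=m\circ\bQ$ are those of~\cite[Theorem 7.7]{ACF17}, so that result is contained in Theorem~\ref{thm:main}.

Call a double Courant algebroid over $B$ \emph{strict} if it arises in this way. By the uniqueness in Theorem~\ref{thm:main}, this means that its Hamiltonian $S\in(A_\natural)_3$ has a lift $\Sigma\in A_3$ with $\db{\Sigma,\Sigma}=0$. We first consider the weaker condition $m\db{\Sigma,\Sigma}=0$, used in~\cite[Proposition 7.6]{ACF17}.

\begin{theorem}\label{thm:obstruction}
Let $R$ be finite-dimensional and semisimple, as in~\cite{ACF17}. The Hamiltonian of an exact double Courant algebroid over $B$ has a lift $\Sigma\in A_3$ with $m\db{\Sigma,\Sigma}=0$ if and only if the \v Severa class is zero. In particular, a strict exact double Courant algebroid is standard.
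\end{theorem}

\begin{proof}
Keep the notation of the previous proof, and let $Q=X_S$. For any lift $\Sigma$, we have $m\db{\Sigma,\Sigma}=Q\Sigma$. The derivation $\Eu-2\nu$ preserves $\omega$, so it equals $X_\epsilon$ for some $\epsilon\in(A_\natural)_2$. By~\eqref{eq:twist}, $-Q\epsilon=X_\epsilon S=S_0+3\phi$, that is,
\begin{equation}\label{eq:class}
S=-2\phi-Q\epsilon .
\end{equation}
If $\phi$ is exact, then $S=Q\tr a$ for some $a\in A_2$, and we can take $\Sigma=Qa$.

For the converse, we construct a retraction of differential graded algebras $r\colon A\to\Omega$. Let $A'$ be the quotient of $A$ by the ideal generated by $D\subset A_1$, so that $A'=\T_B(\Omega^1\oplus D[-2])$. The map
\[
D\longrightarrow A'_2=\Omega^2\oplus D[-2],\qquad Y\longmapsto QY,
\]
is a bimodule map, since the extra terms from the Leibniz rule vanish in $A'$. Its second component is bijective, by Proposition~\ref{prop:structure}(ii) and the identity $H_{QY}|_B=\rho(Y)=Y$. Hence $\Omega$ maps isomorphically onto the quotient of $A$ by the $Q$-stable ideal generated by $D$ and $QD$. This defines $r$.

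Suppose that $Q\Sigma=0$. Then $r\Sigma\in\Omega^3$ is closed. The complex $\Omega$ is exact in positive degrees. Indeed, the image of $R$ has a complementary $R$-bimodule $B'$ in $B$, so $\Omega^n=(B')^{\otimes_Rn}\oplus(B')^{\otimes_R(n+1)}$, and $\dd_B$ kills the first summand and maps the second isomorphically onto the first summand of $\Omega^{n+1}$. So $\tr r\Sigma$ is exact. By~\eqref{eq:class}, it equals $-2\phi-\dd_B\,r\epsilon$, and hence $\phi$ is exact.
\end{proof}

\begin{example}
Let $R=\kk$, $B=\kk[x,x^{-1}]$ and $\vartheta=x^{-1}\dd_Bx$. The form $\phi=\tr\vartheta^3$ is closed, since $\dd_B\phi=-\tr\vartheta^4=0$. It is not exact, because on the representation space $\mathrm{GL}_2$ it induces the Cartan 3-form, whose de Rham class is non-zero. The corresponding double Courant algebroid is therefore not strict.
\end{example}

The \v Severa class is not the only obstruction. Note that the coordinate ring of a smooth affine curve is smooth in our sense, because the ideal of the diagonal is invertible.

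\begin{theorem}\label{thm:curves}
Let $R=\kk$ be algebraically closed, and let $B$ be the coordinate ring of a smooth connected affine curve $\Gamma$. An exact double Courant algebroid over $B$ is strict if and only if its \v Severa class is zero and $\Gamma$ is rational.
\end{theorem}

\begin{proof}
If $\Gamma$ is rational, then $B$ is a localization of $\kk[x]$, and $\Omega^1$ is the free bimodule on $\dd_Bx$. As in~\cite[\S8.1]{ACF17}, take
\[
A=B*\kk\langle\xi,\eta,p\rangle,\qquad\omega=\tr(\dd x\,\dd p+\dd\xi\,\dd\eta),\qquad\Sigma=\xi p,
\]
with $|\xi|=|\eta|=1$ and $|p|=2$. All brackets among $\xi$ and $p$ vanish, so $\db{\Sigma,\Sigma}=0$. Since $\partial x=\pm\xi$, the resulting strict algebroid is exact. By Theorem~\ref{thm:obstruction}, it is the standard one.

Conversely, let $E$ be exact and strict. Its class is zero by Theorem~\ref{thm:obstruction}. Write $\bQ|_B=\Lambda+\Lambda'$, with derivations $\Lambda\colon B\to E\otimes B$ and $\Lambda'\colon B\to B\otimes E$. Given $b\in B$, write $\Lambda b=\sum_je_j\otimes c_j$ with the $e_j$ linearly independent, and let $W$ be the span of $b$ and the $c_j$. The component of~\eqref{eq:coass} in $E\otimes E\otimes B$, evaluated at $b$, shows that
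\[
\sum_je_j\otimes\Lambda c_j\in E\otimes E\otimes W .
\]
Thus every $b$ lies in a finite-dimensional subspace $W$ such that $\Lambda W\subset E\otimes W$.

Fix a point $o\in\Gamma$, and make $\kk$ a $B$-bimodule by evaluation at $o$. Since $\Omega^1$ is a direct summand of $E$, there is a bimodule map $\psi\colon E\to\kk$ such that $\psi\partial$ is a non-zero tangent vector at $o$. By the previous paragraph, the operator $\ell=(\psi\otimes1)\Lambda$ on $B$ is locally finite. It satisfies $\ell(bc)=\ell(b)c+b(o)\ell(c)$. As $B$ is commutative, this gives $\ell(b)(c-c(o))=\ell(c)(b-b(o))$. So there is a rational function $g$ with
\[
\ell(b)=(b-b(o))\,g\qquad\text{for all }b\in B .
\]
Since $\ell(B)\subset B$, the only possible pole of $g$ on $\Gamma$ is a simple one at $o$.

Let $\overline\Gamma$ be the smooth projective model of $\Gamma$. Suppose that $g$ has a pole at a point of $\overline\Gamma\setminus\Gamma$, and choose $b\in B$ with a pole at that point. Then the functions $\ell^n(b)$ have poles of strictly increasing order there, which contradicts local finiteness. Hence $g\in H^0(\overline\Gamma,\mathcal O(o))$. The same argument, using the component in $B\otimes E\otimes E$, applies to $\ell'=(1\otimes\psi)\Lambda'$ and gives a function $g'\in H^0(\overline\Gamma,\mathcal O(o))$.

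Finally, $\partial=m\circ\bQ$ on $B$, so $\psi(\partial b)=\ell(b)(o)+\ell'(b)(o)$. If $g$ and $g'$ were both regular at $o$, this would vanish for all $b$. So one of them has exactly one pole, which is simple, and therefore $\overline\Gamma\cong\mathbb P^1$.
\end{proof}

In conclusion, the conditions $\db{\Sigma,\Sigma}=0$ in $A\otimes A$, $m\db{\Sigma,\Sigma}=0$ in $A$, and $\{S,S\}=0$ in $A_\natural$ define three strictly increasing classes of double Courant algebroids, and only the last gives them all. We have not determined for which smooth algebras, in general, the standard algebroid is strict.

\end{document}
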